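\documentclass[prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GP}{G_{\rm P}}
\newcommand{\GA}{G_{\rm A}}
\newcommand{\KP}{\mathcal K_{\rm P}}
\newcommand{\KA}{\mathcal K_{\rm A}}

\begin{document}
\title{Exact boundary dependence of the full counting statistics of kinks after crossing a quantum phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crossing a continuous phase transition in finite time leaves a random number of topological defects. A binomial model and simulations have indicated that boundary conditions change the cumulants of this number by additive terms. We solve the problem exactly for the quantum Ising chain closed by a bond of arbitrary strength $\alpha$, for every length $L$ and quench time $\tau$, when the field decays as $\tau/t$. The distribution of the total kink number depends only on the sign of $\alpha$, so an arbitrarily weak closing bond gives exactly the periodic or antiperiodic statistics. The generating function for free ends follows from those two, $G_{\rm F}(z)=[\GP(z)+\GA(z)]/(1+z)$. As a result, the additive term of every cumulant vanishes on rings, and for free ends it is minus the cumulant of a fair coin: $-1/2,-1/4,0,1/8,\dots$. The remainder is exponentially small. We obtain the whole crossover to adiabatic dynamics. For $|\alpha|\le1$ we prove that the same distributions hold in the Kibble-Zurek finite-size scaling limit for a general class of smooth ramps, including the linear one.
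\end{abstract}
\maketitle

\section{Introduction}

Rydberg arrays and quantum annealers can drive a spin chain through a critical point and read out every spin at the end~\cite{Keesling,Bando,King}. They therefore measure the whole distribution of the number of topological defects. Its mean is described by the Kibble-Zurek mechanism (KZM)~\cite{Kibble,Zurek,ZDZ,Dziarmaga}, and its higher cumulants share the power law of the mean~\cite{Cincio,delCampo,GMC}. Exact results for the quantum Ising chain rest on translation invariance, which splits the dynamics into independent two-level problems~\cite{Dziarmaga,Cincio,delCampo,GBC}.

Experimental chains are finite and often have ends. G\'omez-Ruiz, Subires, and del Campo~\cite{GSC} asked how the boundary conditions (BCs) affect the defect statistics of a classical or quantum chain with nearest-neighbor couplings. They joined the ends by a bond of relative strength $\alpha=1,0,-1$, which imposes soft periodic (P), free (F), or antiperiodic (A) BCs. From a postulated binomial distribution, conditioned on parity, they argued that the cumulants obey KZM scaling up to additive terms that matter for slow quenches. They fitted these terms for three cumulants in a Langevin simulation. Later studies of the kink number in open quantum chains have been numerical~\cite{SGC,GCC}. The related contribution of Majorana edge modes has been studied numerically and by approximate methods~\cite{Bermudez,LHC,CMC}. The obstacle is that the normal modes of an open chain change shape during the quench, so that many levels are coupled~\cite{LHC}. To our knowledge, no exact kink distribution is available for a quench of finite duration in a quantum Ising chain with free ends or a defect bond.

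In this work we derive that distribution from the Schr\"odinger equation, for all real $\alpha$, all sizes, and all quench times. It fixes the additive term of every cumulant and describes how the power law breaks down. A bond defect is a marginal perturbation of the critical Ising chain, and the critical spectrum varies continuously with $\alpha$~\cite{OA}. One might expect the additive terms to do the same. We find instead that they depend only on the sign of $\alpha$.

The solution uses a field proportional to $1/t$, a schedule known from other solvable annealing problems~\cite{KN,YS}, and continuation to complex time. The latter is the method behind the Brundobler-Elser formula and its extensions in multistate Landau-Zener theory~\cite{BE,Shytov,Sinitsyn14,SLC}.

Section~\ref{sec:frame} defines the model and reduces it to a one-particle problem. Section~\ref{sec:fcs} states and derives the distribution, and Sec.~\ref{sec:cum} treats its cumulants. Section~\ref{sec:univ} extends the results to other ramps. We close with a discussion of their scope.

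\section{Theoretical Framework}\label{sec:frame}

\subsection{The Kibble-Zurek mechanism in a chain with a soft bond}

We set $\hbar=1$ and consider $L\ge2$ spins with Hamiltonian
\begin{equation}\label{H}
H=-\sum_{j=1}^{L-1}\sigma^z_j\sigma^z_{j+1}-\alpha\,\sigma^z_L\sigma^z_1-g(t)\sum_{j=1}^L\sigma^x_j .
\end{equation}
It belongs to the general class introduced in Ref.~\cite{GSC}. The critical point is $g=1$, and the correlation-length and dynamic exponents both equal one. If the critical point is crossed at rate $|\dot g|=1/\tau$, the KZM predicts of order $L/\sqrt\tau$ kinks. Until Sec.~\ref{sec:univ} we take
\begin{equation}\label{ramp}
g(t)=\tau/t,\qquad 0<t<\infty .
\end{equation}
The chain starts in the ground state at infinite field, with all $\sigma^x_j=1$. Kinks are counted as $t\to\infty$.

Two counts are useful. The number of kinks on the inner bonds is $N=\sum_{j<L}(1-\sigma^z_j\sigma^z_{j+1})/2$. The total kink number $M$ also includes the closing bond when that bond is unsatisfied, that is, when $\alpha\sigma^z_L\sigma^z_1<0$. Since $\sigma^z_L\sigma^z_1=(-1)^N$,
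\begin{equation}\label{M}
M=2\lceil N/2\rceil\quad(\alpha>0),\qquad M=N\quad(\alpha=0),\qquad M=2\lfloor N/2\rfloor+1\quad(\alpha<0).
\end{equation}

\subsection{Reduction to two flat bands and one boundary level}

Define Majorana operators $\gamma_{2j-1}=(\prod_{i<j}\sigma^x_i)\sigma^z_j$ and $\gamma_{2j}=(\prod_{i<j}\sigma^x_i)\sigma^y_j$. Then $\sigma^x_j=i\gamma_{2j-1}\gamma_{2j}$ and $\sigma^z_j\sigma^z_{j+1}=i\gamma_{2j}\gamma_{2j+1}$. The state stays in the sector $\prod_j\sigma^x_j=1$, where $\sigma^z_L\sigma^z_1=i\gamma_1\gamma_{2L}$. As is common in defect problems~\cite{OA}, we fold the ring about the closing bond. The $L$ fermions
\begin{equation}
d_m=\tfrac12\, i^m\left[\gamma_m-i(-1)^m\gamma_{2L+1-m}\right],\qquad m=1,\dots,L,
\end{equation}
satisfy
\begin{equation}
\begin{gathered}
i\gamma_m\gamma_{m+1}+i\gamma_{2L-m}\gamma_{2L+1-m}=2(d_m^\dagger d_{m+1}+d_{m+1}^\dagger d_m)\qquad(m<L),\\
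i\gamma_1\gamma_{2L}=2d_1^\dagger d_1-1,\qquad i\gamma_L\gamma_{L+1}=(-1)^{L-1}(2d_L^\dagger d_L-1).
\end{gathered}
\end{equation}
Up to a multiple of the identity, the Hamiltonian is therefore
\begin{equation}\label{h}
H=-2\,d^\dagger h_\alpha d,\qquad h_\alpha=X_\alpha+gZ .
\end{equation}
The $L\times L$ matrix $Z$ exchanges the orbitals $|1\ra\leftrightarrow|2\ra$, $|3\ra\leftrightarrow|4\ra$, and so on, with $Z|L\ra=|L\ra$ for odd $L$. The matrix $X_\alpha$ exchanges $|2\ra\leftrightarrow|3\ra$, $|4\ra\leftrightarrow|5\ra$, and so on, with $X_\alpha|1\ra=\alpha|1\ra$, and $X_\alpha|L\ra=-|L\ra$ for even $L$. Hence
\begin{equation}
X_\alpha=\Pi_+-\Pi_-+\alpha\Pi_0,\qquad \Pi_0=|1\ra\la1| .
\end{equation}
The band projectors $\Pi_\pm$ do not depend on $\alpha$. Their ranks are $r_+=\lfloor(L-1)/2\rfloor$ and $r_-=\lfloor L/2\rfloor$.

Let $n_+,n_-,n_0$ be the particle numbers in the three subspaces. The initial state fills the $r_++1$ orbitals with $Z=1$, and $H$ conserves the particle number, so $n_++n_-+n_0=r_++1$. Also $\sum_{j<L}\sigma^z_j\sigma^z_{j+1}=2(n_+-n_-)-(r_+-r_-)$. Together these give $N=r_+-n_++n_-=2n_-+n_0-1$. Since $n_0$ is $0$ or $1$,
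\begin{equation}\label{counts}
\lceil N/2\rceil=n_-,\qquad \lfloor N/2\rfloor=r_+-n_+ .
\end{equation}

We also need the restriction of $Z$ to each band. Use the basis $(|2j\ra\pm|2j+1\ra)/\sqrt2$, $1\le j\le r_+$, completed by $|L\ra$ in the lower band for even $L$. Then $\Pi_\pm Z\Pi_\pm$ is tridiagonal, with hopping $\pm1/2$ and zero diagonal, apart from two exceptions. For odd $L$ the last diagonal entry is $1/2$, and for even $L$ the hopping to $|L\ra$ is $-1/\sqrt2$. Consider the vector with components $(-1)^j\sin jk$, dividing the component on the extra orbital $|L\ra$ by $\sqrt2$. It is an eigenvector with eigenvalue $\mp\cos k$ if $\sin(kL/2)=0$ in the upper band, or $\cos(kL/2)=0$ in the lower band. Thus
\begin{equation}\label{spec}
\begin{aligned}
\operatorname{spec}\Pi_-Z\Pi_-&=\{\cos k:k\in\KP\},&\KP&=\{j\pi/L:\ 0<j<L,\ j\text{ odd}\},\\
\operatorname{spec}\Pi_+Z\Pi_+&=\{-\cos k:k\in\KA\},&\KA&=\{j\pi/L:\ 0<j<L,\ j\text{ even}\}.
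\end{aligned}
\end{equation}

\section{Full counting statistics of topological defects}\label{sec:fcs}

Define
\begin{equation}\label{pk}
s=e^{-4\pi\tau},\qquad w_k=s^{1-\cos k},\qquad
p_k=\frac{w_k-s^2}{1-s^2}=\frac{e^{4\pi\tau\cos k}-e^{-4\pi\tau}}{2\sinh4\pi\tau},
\end{equation}
\begin{equation}\label{GPA}
\GP(z)=\prod_{k\in\KP}(1-p_k+p_kz^2),\qquad \GA(z)=z\prod_{k\in\KA}(1-p_k+p_kz^2).
\end{equation}
Our main result is that, for every $L\ge2$ and $\tau>0$,
\begin{equation}\label{main}
\la z^M\ra=\begin{cases}
\GP(z)&\text{for every }\alpha>0,\\[1ex]
G_{\rm F}(z)\equiv\dfrac{\GP(z)+\GA(z)}{1+z}&\text{for }\alpha=0,\\[2ex]
\GA(z)&\text{for every }\alpha<0 .
\end{cases}
\end{equation}
In addition, $\la z^N\ra=G_{\rm F}(z)$ for every $|\alpha|<1$. The product form is the familiar one at $\alpha=\pm1$, where momentum is conserved. For $\tau\gg1$ and small $k$ one recovers $p_k\simeq e^{-2\pi\tau k^2}$~\cite{Dziarmaga}. The content of Eq.~\eqref{main} lies in all other values of $\alpha$, where the modes do not decouple.

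\subsection{A constraint on the scattering matrix}

Let $\Omega$ and $Q$ be Hermitian matrices, let $\beta>0$, and consider
\begin{equation}\label{ode}
i\dot\psi=(\Omega+\beta Q/t)\psi .
\end{equation}
Write $\Omega=\sum_j\omega_j\Pi_j$ with $\omega_1>\omega_2>\cdots$, and put $Q_j=\Pi_jQ\Pi_j$ and $D=\sum_jQ_j$. No two eigenvalues of $-i\beta Q$ differ by a nonzero integer. The Frobenius method therefore gives a fundamental solution $\Phi(t)=\Phi_0(t)\,t^{-i\beta Q}$, with $\Phi_0$ entire and $\Phi_0(0)=1$. It is unitary for $t>0$. We show that $S=\lim_{t\to+\infty}t^{i\beta D}e^{i\Omega t}\Phi(t)$ exists, and that
\begin{equation}\label{chol}
B\equiv S\,e^{-2\pi\beta Q}S^\dagger=\Gamma\Gamma^\dagger,\qquad
\Gamma\text{ block lower triangular},\qquad \Gamma_{jj}=e^{-\pi\beta Q_j}.
\end{equation}
This is the Hermitian form of the classical relation between monodromy and Stokes matrices~\cite{Boalch}. It is closely related to the constraints of Refs.~\cite{Sinitsyn14,SLC}. We include a proof because we need it for degenerate $\Omega$.

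The matrix $Q-D$ has no diagonal blocks, so there is a $K$ with $[\Omega,K]=-\beta(Q-D)$. For large $|t|$ with $0\le\arg t\le\pi$, substitute $\psi=(1+K/t)\,t^{-i\beta D}\xi$. The matrices $t^{\pm i\beta D}$ are bounded there and commute with $\Omega$. Hence
\begin{equation}
i\dot\xi=[\Omega+R(t)]\xi,
\end{equation}
with $R$ holomorphic and $\|R(t)\|=O(|t|^{-2})$. In a strip $0\le\operatorname{Im}t\le y_0$, the vector $\zeta=e^{i\Omega t}\xi$ obeys $\dot\zeta=O(|t|^{-2})\zeta$. It thus has limits $\zeta_\pm$ as $\operatorname{Re}t\to\pm\infty$, independent of $\operatorname{Im}t$. In particular $S$ exists and is unitary. Define $T$ by $\zeta_-=T\zeta_+$.

To see that $T$ is triangular, fix $j$ and a vector $\phi=\Pi_j\phi$. Set $e_l=i$ for $l\le j$ and $e_l=1$ for $l>j$. For $\operatorname{Im}t\ge y_0$ consider
\begin{equation}\label{volt}
\eta(t)=\phi+i\sum_le_l\int_0^\infty e^{i(\omega_l-\omega_j)e_lx}\,\Pi_l\,(R\eta)(t+e_lx)\,dx .
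\end{equation}
Every exponential has modulus at most one, and $\int_0^\infty|t+e_lx|^{-2}dx\le\pi/y_0$. For large $y_0$ the right side is therefore a contraction on bounded holomorphic functions. Let $\eta$ be its fixed point. Differentiation and an integration by parts give $i\dot\eta=(\Omega-\omega_j+R)\eta$, so $\xi=e^{-i\omega_jt}\eta$ is a solution. As $\operatorname{Re}t\to+\infty$ all integrals in Eq.~\eqref{volt} vanish, and $\zeta_+=\phi$. As $\operatorname{Re}t\to-\infty$ those with $l\le j$ vanish, and $\zeta_--\phi$ has components only in the blocks $l>j$. Thus $T$ is block lower triangular with unit diagonal.

On the negative axis, $t=|t|e^{i\pi}$, the matrix $\Phi(t)e^{-\pi\beta Q}=\Phi_0(t)|t|^{-i\beta Q}$ is unitary, and $t^{i\beta D}=|t|^{i\beta D}e^{-\pi\beta D}$. Letting $t\to-\infty$ shows that $S_-=e^{\pi\beta D}\,TS\,e^{-\pi\beta Q}$ is unitary. Hence $Se^{-\pi\beta Q}=\Gamma S_-$ with $\Gamma=T^{-1}e^{-\pi\beta D}$. Multiplying by the adjoint proves Eq.~\eqref{chol}.

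Triangularity fixes two corners of $B$ and $B^{-1}$ completely:
\begin{equation}\label{corner}
B_{jj}=e^{-2\pi\beta Q_j}\ \text{ if $\omega_j$ is the largest level},\qquad
(B^{-1})_{jj}=e^{2\pi\beta Q_j}\ \text{ if $\omega_j$ is the smallest level}.
\end{equation}
The levels enter these relations only through their order.

\subsection{Derivation of the kink distribution}

By Eqs.~\eqref{ramp} and~\eqref{h}, the orbitals obey Eq.~\eqref{ode}, up to a common phase, with
\begin{equation}
\Omega=-2X_\alpha,\qquad Q=(1-Z)/2,\qquad\beta=4\tau .
\end{equation}
The state is a Slater determinant at all times. If $C$ projects on its occupied orbitals, the standard counting formula~\cite{Klich} reads
\begin{equation}\label{det}
\Big\la\prod_jz_j^{n_j}\Big\ra=\det\Big[1+\sum_j(z_j-1)\Pi_jC\Big].
\end{equation}
In particular, $n_j$ is distributed as a sum of independent Bernoulli variables whose parameters are the eigenvalues of the block $C_{jj}$. The factor $t^{i\beta D}e^{i\Omega t}$ commutes with the spectral projectors of $\Omega$, so in the limit $t\to\infty$ we may take $C=S(1-Q)S^\dagger$. Since $Q$ is a projector and $e^{-2\pi\beta}=s^2$,
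\begin{equation}\label{BC}
B=s^2+(1-s^2)\,C,\qquad s^2B^{-1}=s^2+(1-s^2)(1-C).
\end{equation}

For $\alpha>-1$, the largest level of $\Omega$ has projector $\Pi_-$. By Eqs.~\eqref{spec} and~\eqref{corner}, the block $B_{--}$ has eigenvalues $w_k$, $k\in\KP$. Hence $C_{--}$ has eigenvalues $p_k$. For $\alpha<1$, the smallest level has projector $\Pi_+$. Then $s^2(B^{-1})_{++}$ has eigenvalues $s^2s^{-1-\cos k}=w_k$, $k\in\KA$, and $(1-C)_{++}$ has eigenvalues $p_k$. With Eq.~\eqref{counts} we obtain
\begin{equation}\label{halves}
\big\la z^{2\lceil N/2\rceil}\big\ra=\GP(z)\quad(\alpha>-1),\qquad
\big\la z^{2\lfloor N/2\rfloor+1}\big\ra=\GA(z)\quad(\alpha<1).
\end{equation}
In view of Eq.~\eqref{M}, this proves Eq.~\eqref{main} for $\alpha\ne0$. For $|\alpha|<1$ both relations hold. Every integer $N$ satisfies
\begin{equation}\label{ident}
z^{2\lceil N/2\rceil}+z^{2\lfloor N/2\rfloor+1}=(1+z)\,z^N ,
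\end{equation}
so $\la z^N\ra=G_{\rm F}(z)$. This completes the derivation.

The independence of $\alpha$ can be checked directly in the spin variables, at first order in $\tau$ and for $L\ge3$. Each spin of an inner bond contributes $2\tau\int_0^\infty\sin(2t)\cos(2Jt)\,dt/t$ to the final value of $\la\sigma^z_j\sigma^z_{j+1}\ra$, where $J$ is the other coupling of that spin. The integral equals $\pi/4$ for $J=1$, and $\pi/2$ for every $|J|<1$. For $|\alpha|<1$ this gives $\la N\ra\simeq(L-1)/2-\pi\tau L/2$, as does the expansion of $G_{\rm F}$.

\subsection{Strong closing bonds and frozen ends}

We next determine the law of $N$ for $|\alpha|\ge1$. At $\alpha=\pm1$, the translation with $\sigma^z_L\mapsto\alpha\sigma^z_1$ preserves $H$ and the initial state, and it permutes the bonds cyclically. Given $M$, the closing bond is therefore unsatisfied with probability $M/L$. Hence $\la z^N\ra=G+(1-z)G'/L$, with $G=\GP$ or $\GA$, respectively.

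For $\alpha>1$ the result is
\begin{equation}\label{strong}
\la z^N\ra=\frac{(1-s^2z)\,\GP(z)+s(1-z)\,\GA(z)}{1-s^2z^2},
\end{equation}
and for $\alpha<-1$ the labels P and A are exchanged. To derive it, note that for $\alpha>1$ the blocks are ordered as $\Pi_-,\Pi_+,\Pi_0$. Restrict $B$ to the first two. By Eq.~\eqref{chol}, the Schur complement of $B_{--}$ is $e^{-2\pi\beta Q_+}$, so
\begin{equation}
\det(B-\lambda\Pi_+)=\prod_{\KP}w_k\prod_{\KA}\left(s^2/w_k-\lambda\right).
\end{equation}
By Eqs.~\eqref{det} and~\eqref{BC}, the left side is $\la s^{2(r_--n_-)}(1-\lambda)^{n_+}(s^2-\lambda)^{r_+-n_+}\ra$. Substitute $s^2z^2=(s^2-\lambda)/(1-\lambda)$, so that $s^2/w_k-\lambda=(1-\lambda)(s^2/w_k)(1-p_k+p_kz^2)$. Let $G_e$ and $G_o$ be the even and odd parts of $\la z^N\ra$. We find
\begin{equation}
zG_e+s^{-2}G_o=s^{a}\GA,\qquad a=r_+-r_--\operatorname{tr}\Pi_-Z-\operatorname{tr}\Pi_+Z=-1 .
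\end{equation}
Here both traces equal $0$ for even $L$ and $1/2$ for odd $L$. The first relation in Eq.~\eqref{halves} reads $G_e+zG_o=\GP$, and solving the two equations gives Eq.~\eqref{strong}. For $\alpha<-1$ the same steps apply to $s^2B^{-1}$, whose factorization has the blocks in reverse order. They give $zG_o+s^{-2}G_e=s^{-1}\GP$, to be combined with $G_o+zG_e=\GA$.

The method also covers fixed BCs. Remove the field from spins $1$ and $L$, and freeze them parallel or antiparallel. This deletes the link $|1\ra\leftrightarrow|2\ra$ from $Z$, which decouples $|1\ra$ and leaves Eq.~\eqref{spec} unchanged. The orbital $|2\ra$ now has $Q=1/2$. It is initially empty for parallel ends ($n_0=1$) and filled for antiparallel ends ($n_0=0$). The first relation in Eq.~\eqref{BC} for parallel ends, or the second for antiparallel ends, acquires the term $(s-s^2)S|2\ra\la2|S^\dagger$. This lowers the Bernoulli parameters by at most $s/(1+s)$ in total. The law of $N$ is therefore within $e^{-4\pi\tau}$, in total variation, of the periodic law for parallel ends and of the antiperiodic law for antiparallel ends. This is in line with the numerical finding that fixed and periodic chains contain the same total number of kinks after a linear ramp~\cite{SGC}.

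\section{High-order cumulants}\label{sec:cum}

The cumulants of $M$ are defined by $\ln\la e^{\theta M}\ra=\sum_{q\ge1}\kappa_q\theta^q/q!$. We show that for $\tau\ge1$ and $L\ge\sqrt\tau$,
\begin{equation}\label{cum}
\kappa_q=L\rho_q(\tau)+b_q+O\!\left(e^{-c_q\min(L,\,L^2/\tau)}\right),
\end{equation}
where $c_q>0$ and the implied constant depend only on $q$. The density $\rho_q$ is independent of $\alpha$, and
\begin{equation}\label{bq}
b_q=0\quad(\alpha\ne0),\qquad\qquad\sum_{q\ge1}b_q\frac{\theta^q}{q!}=-\ln\frac{1+e^\theta}{2}\quad(\alpha=0).
\end{equation}

\subsection{High-order cumulants for periodic and antiperiodic boundary conditions}

Let $f_q(p)=\partial_\theta^q\ln(1-p+pe^{2\theta})|_{\theta=0}$. This is a polynomial of degree $q$, with $f_q(0)=0$ and $f_q(1)=2\delta_{q1}$. Since $p_0=1$ and $p_\pi=0$, Eq.~\eqref{GPA} gives $\kappa_q^{\rm P,A}=\frac12\sum_kf_q(p_k)$, summed over all $L$ momenta with $e^{ikL}=\mp1$. If $\hat f_n$ are the Fourier coefficients of $k\mapsto f_q(p_k)$, then
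\begin{equation}\label{poisson}
\kappa_q^{\rm P,A}=L\rho_q+L\sum_{m\ge1}(\mp1)^m\hat f_{mL},\qquad\rho_q=\frac1{2\pi}\int_0^\pi f_q(p_k)\,dk .
\end{equation}
For $\tau\ge1$, $f_q(p_k)$ is a polynomial of degree $q$ in $w_k$ with bounded coefficients. For $0\le y\le1$ we have $|w_{k\pm iy}|\le w_ke^{4\pi\tau y^2}$, and $\int_{-\pi}^\pi w_k\,dk=O(\tau^{-1/2})$. Shifting the contour gives $\hat f_n=O(\tau^{-1/2}e^{4\pi q\tau y^2-ny})$ for $n\ge1$. Choose $y=\min(1,L/8\pi q\tau)$. The last term of $\kappa_q^{\rm P,A}$ is then $O(L\tau^{-1/2}e^{-Ly/2})$, and the prefactor can be absorbed by lowering the constant in the exponent. This proves Eq.~\eqref{cum} with $b_q=0$.

Laplace's method gives
\begin{equation}
\rho_q=a_q\tau^{-1/2}+O(\tau^{-3/2}),\qquad a_q=\frac1{2\pi}\int_0^\infty f_q\big(e^{-2\pi x^2}\big)\,dx .
\end{equation}
These are the known bulk amplitudes, such as $a_1=1/(2\pi\sqrt2)$ and $a_2=(2-\sqrt2)a_1$~\cite{Dziarmaga,delCampo}.

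\subsection{High-order cumulants for free boundary conditions}

Equation~\eqref{main} says that the kink number of the free chain, plus an independent fair coin, is an equal mixture of the two ring distributions. Taking the logarithm,
\begin{equation}\label{logF}
\ln G_{\rm F}=\frac{\ln\GP+\ln\GA}{2}-\ln\frac{1+z}{2}+\ln\cosh\frac{\ln\GP-\ln\GA}{2}.
\end{equation}
At $z=e^\theta$, the Taylor coefficients of the last term are polynomials without constant term in the differences $\kappa^{\rm P}_j-\kappa^{\rm A}_j$. These differences were just shown to be exponentially small, which proves Eqs.~\eqref{cum} and~\eqref{bq} for $\alpha=0$. In terms of the Bernoulli numbers $\mathcal B_q$,
\begin{equation}
b_1=-\tfrac12,\qquad b_q=-\frac{(2^q-1)\,\mathcal B_q}{q}\quad(q\ge2).
\end{equation}
Thus $b_2=-1/4$ and $b_4=1/8$, and all odd terms beyond the first vanish. The mean has a closed form in modified Bessel functions, valid for all $L$ and $\tau$:
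\begin{equation}
\kappa_1^{\rm F}=L\,\frac{I_0(4\pi\tau)-e^{-4\pi\tau}}{2\sinh4\pi\tau}-\frac12+\frac{L}{\sinh4\pi\tau}\sum_{m\ge1}I_{2mL}(4\pi\tau).
\end{equation}

\subsection{Slow quenches}

The power law fails when $\tau$ is of order $L^2$. Let $L,\tau\to\infty$ with $u=2\pi^3\tau/L^2$ fixed. Then $p_{j\pi/L}\to e^{-uj^2}$, with the summable bound $p_{j\pi/L}\le e^{-4uj^2/\pi^2}$. Equation~\eqref{main} holds in the limit with
\begin{equation}\label{scal}
\GP=\prod_{j=1,3,\dots}\left[1+(z^2-1)e^{-uj^2}\right],\qquad
\GA=z\prod_{j=2,4,\dots}\left[1+(z^2-1)e^{-uj^2}\right].
\end{equation}
These functions describe the entire crossover. For example, $\kappa_1^{\rm F}=\sum_{j\ge1}e^{-uj^2}$. Since $G_{\rm F}(0)=\GP(0)$, the free and periodic chains have exactly the same probability of ending without kinks, even at finite $L$ and $\tau$.

By Eq.~\eqref{halves}, ${\rm Prob}(N\ge n)$ in the free chain is the probability of at least $\lceil n/2\rceil$ successes among the trials whose index $j$ has the parity of $n$. For $u\to\infty$ the trials $j=n,n-2,\dots$ dominate. Summing $j^2$ over them gives
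\begin{equation}
{\rm Prob}(N\ge n)\simeq e^{-u\,n(n+1)(n+2)/6}.
\end{equation}
In the same limit, $\kappa_q^{\rm F}\simeq e^{-u}$, $\kappa_q^{\rm P}\simeq2^qe^{-u}$, and $\kappa_q^{\rm A}-\delta_{q1}\simeq2^qe^{-4u}$.

\section{Universality with respect to the ramp}\label{sec:univ}

Consider now a ramp $\dot g=-v(g)/\tau$. We assume that $v$ is continuously differentiable on $[0,\infty)$ and positive for $g>0$, that $v(1)=1$, and that $|v'(g)|/(1+g)$ is bounded. The linear ramp has $v=1$, and Eq.~\eqref{ramp} has $v=g^2$. The chain starts in its even-parity ground state at a fixed $g_i\in(1,\infty]$, and kinks are counted as $g\to0$. Fix $\alpha\in[-1,1]$ and $R_0>0$. Below, $\lesssim$ hides constants that depend only on $v$, $g_i$, $\alpha$, and $R_0$.

By Eqs.~\eqref{counts} and~\eqref{det}, each of $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$ is still a sum of independent Bernoulli variables. Call the parameters $\tilde p_k$, listed in decreasing order over $\KP$ or $\KA$. We prove that, for large $\tau$ and $L\ge R_0\sqrt\tau$,
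\begin{equation}\label{univ}
\sum_{k\in\KP}|\tilde p_k-p_k|\lesssim L\tau^{-7/12}\quad(\alpha>-1),\qquad
\sum_{k\in\KA}|\tilde p_k-p_k|\lesssim L\tau^{-7/12}\quad(\alpha<1).
\end{equation}
These sums bound the total variation distances. They also bound the changes in the cumulants of the two halves, because $f_q$ is Lipschitz on $[0,1]$. The identities~\eqref{ident} and~\eqref{logF} carry this over to $N$. In that step the differences $\kappa^{\rm P}_q-\kappa^{\rm A}_q$ are bounded, since up to a constant they are alternating sums of $f_q$ along a monotone sequence.

Consequently, Eqs.~\eqref{main} and~\eqref{scal} give the limiting distribution at fixed $u$ for every such ramp, and all cumulants converge. In the KZM regime $\tau^{1/2}\ll L\ll\tau^{7/12}$,
\begin{equation}
\kappa_q=a_qL\tau^{-1/2}+b_q+o(1),
\end{equation}
with the constants of Eq.~\eqref{bq}.

To prove Eq.~\eqref{univ}, put $\delta=\tau^{-4/9}$. We show that the evolution is adiabatic for $|g-1|\ge\delta$ and insensitive to $v$ for $|g-1|\le\delta$. Primes denote derivatives in $g$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

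\subsection{Spectral gaps}

Let $\epsilon_k=(1+g^2-2g\cos k)^{1/2}\ge|1-g|$. The matrices $X_{\pm1}$ and $Z$ square to one. An eigenvector $\phi$ of $\Pi_-Z\Pi_-$ therefore spans, together with $Z\phi$, an invariant plane of $h_1$ with eigenvalues $\pm\epsilon_k$. The same holds for $\Pi_+Z\Pi_+$ and $h_{-1}$. Now use $h_{-1}\le h_\alpha\le h_1$. The $r_-$ lowest levels of $h_\alpha$ can be labeled by $\KP$ so that $E_k\le-\epsilon_k$. The $r_+$ highest can be labeled by $\KA$ so that $E_k\ge\epsilon_k$. Let $\Lambda_-(g)$ and $\Lambda_+(g)$ project on these two groups. One level $E_*$ remains between them.

Weyl's inequality gives $E_*\ge g-1$ for $g>1$. The initial state thus has $C=1-\Lambda_-(g_i)$. For $g<1$ and $\alpha=\pm1$, the same inequality gives $\pm E_*\ge1-g$.

For $0<g\le1-\delta$ and $|\alpha|<1$, the level $E_*$ belongs to an edge state. The equation $\mu-g=\alpha^2\mu(1-g\mu)$ has a root $\mu\in(0,1)$. On the half-infinite chain, $\psi_{2j-1}=(-\mu)^{j-1}$ and $\psi_{2j}=\alpha(-\mu)^j$ define an eigenvector with energy $E=\alpha(1-g\mu)$. The equation for $\mu$ implies
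\begin{equation}
1-\mu=\frac{(1-g)(1-\alpha^2\mu)}{1+\alpha^2g\mu}\ge\frac{(1-g)(1-\alpha^2)}2,\qquad \frac g\mu\ge1-\alpha^2,
\end{equation}
and hence
\begin{equation}
E^2=(1-g)^2-\frac g\mu(1-\mu)^2\le(1-g)^2\left[1-\tfrac14(1-\alpha^2)^3\right].
\end{equation}
Truncating $\psi$ to $L$ sites leaves $\|(h_\alpha-E)\psi\|\le2\mu^{(L-1)/2}\|\psi\|$. This factor is $o(\delta)$, because $L\delta\ge R_0\tau^{1/18}$. So $h_\alpha$ has a level of modulus at most $\chi(1-g)$, for some $\chi<1$ depending only on $\alpha$. That level must be $E_*$.

Let $\Lambda$ denote $\Lambda_-$ for $g\ge1+\delta$. For $g\le1-\delta$, let it denote either $\Lambda_-$ (if $\alpha>-1$) or $\Lambda_+$ (if $\alpha<1$). In each case, the level $E_k$ of the group lies at least $(1-\chi)\epsilon_k$ away from every level outside it. The gap is therefore $\Delta\ge(1-\chi)|1-g|$. Between different eigenvectors, the matrix elements of $Z$ equal those of $-X_\alpha/g$. First-order perturbation theory then gives
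\begin{equation}\label{HS}
\|\Lambda'\|_2^2\le\frac{2\min(1,g^{-2})}{(1-\chi)^2}\sum_k\epsilon_k^{-2}\lesssim\frac{L\min(1,g^{-2})}{|1-g^2|}.
\end{equation}
The last step uses $\sum_k\epsilon_k^{-2}\le(L/\pi)\int_0^\pi\epsilon_k^{-2}dk=L/|1-g^2|$.

\subsection{Comparison of two ramps}

Write $h=h_\alpha$. The one-particle propagator obeys $U'=-2i(\tau/v)hU$. Outside the critical window, let $Y$ be the solution of $[h,Y]=\Lambda'$ that is off-diagonal with respect to $\Lambda$. Then
\begin{equation}\label{Y}
\|Y\|_2\le\|\Lambda'\|_2/\Delta,\qquad\|Y'\|_2\le8\|\Lambda'\|_2/\Delta^2 .
\end{equation}
The first bound is immediate in the eigenbasis of $h$. For the second, differentiate $\Lambda Y+Y\Lambda=Y$ and use the operator-norm bound $\|\Lambda'\|\le1/\Delta$. This bounds the diagonal blocks of $Y'$ by $2\|\Lambda'\|_2/\Delta^2$. The relations $[h,Y']=\Lambda''-[Z,Y]$ and $[h,\Lambda'']=-2[Z,\Lambda']$ bound its off-diagonal blocks by $6\|\Lambda'\|_2/\Delta^2$.

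By the definition of $Y$,
\begin{equation}
\left[U^\dagger\Big(\Lambda+\frac{ivY}{2\tau}\Big)U\right]'=\frac{i}{2\tau}\,U^\dagger(vY)'\,U .
\end{equation}
By Eqs.~\eqref{HS} and~\eqref{Y}, $\|(vY)'\|_2\lesssim\sqrt L\,|1-g|^{-5/2}$ for $g\le2$, and $\|(vY)'\|_2\lesssim\sqrt L\,g^{-2}$ for $g\ge2$. Also $\|vY\|_2\lesssim\sqrt L\,\delta^{-3/2}$ throughout. We integrate between any $g_0$ and $g_1$ on the same side of the window and obtain
\begin{equation}\label{outer}
\|U^\dagger\Lambda(g_1)U-\Lambda(g_0)\|_2\lesssim\sqrt L\,\delta^{-3/2}/\tau=\sqrt L\,\tau^{-1/3}.
\end{equation}
The bound is uniform in the end points, so it includes the limits $g\to0$ and $g\to\infty$.

Inside the window, let $C_1$ and $C_2$ both start from $1-\Lambda_-(1+\delta)$ and evolve with $v$ and with $g^2$, respectively. The commutator $[h,C_2]$ vanishes initially. It evolves by unitary conjugation with the source $[Z,C_2]$, whose Hilbert-Schmidt norm is at most $2\sqrt L$. Hence $\|[h,C_2]\|_2\le4\delta\sqrt L$. Likewise, $C_1-C_2$ evolves by conjugation with the source $-2i\tau(v^{-1}-g^{-2})[h,C_2]$, and $|v^{-1}-g^{-2}|\lesssim\delta$. At $g=1-\delta$ this gives
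\begin{equation}\label{inner}
\|C_1-C_2\|_2\lesssim\tau\delta^3\sqrt L=\sqrt L\,\tau^{-1/3}.
\end{equation}

The numbers $\tilde p_k^{1/2}$, $k\in\KP$, are the singular values of $\Pi_-C$ at the end of the ramp, where $\Pi_-=\Lambda_-(0)$. Apply Eq.~\eqref{outer} on both sides of the window. Up to unitary conjugation, $\Pi_-C$ is then within $O(\sqrt L\tau^{-1/3})$ of $\Lambda_-C_1$ evaluated at $g=1-\delta$. The same holds for the solvable ramp with $C_2$, and Eq.~\eqref{inner} links the two. Mirsky's inequality~\cite{Mirsky} states that the $\ell^2$ distance between the ordered singular values of two matrices is at most their Hilbert-Schmidt distance. Therefore
\begin{equation}
\sum_k\big(\tilde p_k^{1/2}-p_k^{1/2}\big)^2\lesssim L\tau^{-2/3}.
\end{equation}
Since $p_k$ decreases on $[0,\pi]$, $\sum_kp_k\le L\rho_1\lesssim L\tau^{-1/2}$. The Cauchy-Schwarz inequality now gives $\sum_k|\tilde p_k-p_k|\lesssim L\tau^{-7/12}+L\tau^{-2/3}$. The same argument for $\Pi_+(1-C)$ treats $\KA$. This proves Eq.~\eqref{univ}.

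\section{Discussion and Conclusion}

We have obtained the kink distribution of a driven quantum Ising chain for every strength of the closing bond, every size, and every quench time. It establishes, from microscopic dynamics, the bulk-plus-constant form of the cumulants proposed in Ref.~\cite{GSC}, and it supplies all the constants and the size of the remainder. The constants differ from those of that proposal, which attaches the corrections to rings and a pure power law to free ends. In the quantum Ising chain, rings have no additive term, however weak the closing bond, and free ends subtract the cumulants of one fair coin.

The convention for the closing bond matters in such comparisons. Reference~\cite{GSC} counts an even number of kinks also at $\alpha=-1$, which corresponds to $2\lceil N/2\rceil$. By the symmetry argument of Sec.~\ref{sec:fcs}, its mean is $(1-2/L)\la M\ra+1$. That argument applies to classical chains as well, and it may account for the offset $b_1\approx1$ fitted there for antiperiodic BCs.

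The results have two limits of scope. The Langevin chain simulated in Ref.~\cite{GSC} lies in a different dynamical universality class, and we have not computed its boundary constants. For ramps other than $\tau/t$, our proof covers $|\alpha|\le1$ and $\sqrt\tau\lesssim L\ll\tau^{7/12}$. This range contains the finite-size scaling limit, but not the limit in which $L\to\infty$ is taken first.

Programmable annealers~\cite{King} can tune a single coupler, which allows two tests without fitted parameters. The histogram of the total kink number should stay the same as the closing bond is weakened. Once the bond is switched off, the histogram should satisfy $P_{\rm F}(n)+P_{\rm F}(n-1)=P_{\rm P}(n)+P_{\rm A}(n)$ for every $n$.

\end{document}
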